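\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\pT}{\partial_T}
\newcommand{\pZ}{\partial_Z}
\newcommand{\pth}{\partial_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\order}{\mathcal O}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\KdV}{\mathrm{KdV}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cc}{\mathrm{c.c.}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{HN}{Hypothesis}

\title{How Much Material Dispersion the Nonlinear Coupled Mode Equations Require}
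\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study light in a fiber Bragg grating of contrast $\e$, governed by the anharmonic Maxwell-Lorentz equations (AMLE) with material frequency $\w_0$. Goodman, Weinstein and Holmes justified the nonlinear coupled mode equations (NLCME) for this system with $\w_0$ fixed. We determine the exact order of the error as a function of both parameters. On any time interval of length $T_0/\e$, the relative error is bounded above and below by constant multiples of $\eta=\e\w_0^2/|\Delta|$ when $\eta$ is small. Here $\Delta$ is an explicit third harmonic detuning, and the constants depend on neither $\e$ nor $\w_0$. When $\eta$ is not small, no solution of AMLE follows the NLCME wave. Thus NLCME is valid if and only if $\eta\to0$. In particular it fails at certain finite resonant values of $\w_0$. For the critical regime $\e\w_0^2\sim1$ we derive a pair of coupled modified Korteweg-de Vries equations and prove that its solutions are global. Away from resonance, this system approximates AMLE with error $\order(\e)$, uniformly for bounded $\e\w_0^2$. The main tool is an $H^1$ estimate for the linearized equations which is uniform in $\w_0$ and requires no preparation of the data.
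\end{abstract}

\section{Introduction}

An optical fiber with a periodic refractive index strongly reflects light whose wavelength is twice the period. At high intensity the Kerr effect can balance the resulting dispersion, and localized pulses known as {\it gap solitons} form \cite{AW,CJ,E}. These pulses are usually described by the nonlinear coupled mode equations (NLCME), which retain one forward and one backward carrier wave \cite{DS}. A cubic medium also generates higher harmonics of the carrier. NLCME can be correct only if something keeps those harmonics small.

Goodman, Weinstein and Holmes \cite{GWH} identified material dispersion as the mechanism. They worked with the anharmonic Maxwell-Lorentz equations (AMLE), in which the polarization is an oscillator of frequency $\w_0$, under the following scaling:
\begin{quote}
$\bullet$ the grating has contrast $\order(\e)$, and

$\bullet$ the pulse has amplitude $\order(\sqrt\e)$ and width $\order(\e^{-1})$.
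\end{quote}
Their Theorem 1 bounds the $H^1$ error of NLCME by $C(T_0,\w_0)\e$ for $0\le t\le T_0/\e$. The pulse itself has $H^1$ norm of order one.

Glass is only weakly dispersive, so $\w_0$ is large and the dependence of the constant on $\w_0$ matters. The energy argument of \cite{GWH} gives a constant that grows like $e^{C\w_0T_0}$. A formal count of powers in Appendix A of that paper suggests that $\e\w_0^2\ll1$ should be enough. At $\w_0=\infty$ all harmonics are resonant. For that case Simpson and Weinstein \cite{SW} formally derived an infinite system of extended coupled mode equations and observed carrier shocks numerically; see also \cite{PSW}.

Coupled mode equations have also been justified for wave equations by Schneider and Uecker \cite{SU}, for stationary problems by Pelinovsky and Schneider \cite{PS}, for finite contrast by Dohnal and Helfmeier \cite{DH}, and in higher dimensions by Dohnal and Wahlers \cite{DW}. In these works, as in dispersive geometric optics \cite{DR}, the dispersion of the background is fixed as $\e\to0$. We know of no earlier theorem which locates the transition between the two cases.

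Our results are the following.

\medskip\noindent{\bf Characterization of Phenomena:}
Two third harmonics limit the accuracy of NLCME. One has three times the wavenumber and frequency of the carrier, and its relative size is $\e\w_0^2$. The other has the wavenumber of the carrier and three times its frequency. Its relative size is $\e/|\Delta|$, where $\Delta$ measures its distance from the upper branch of the dispersion relation. The sum of these sizes is comparable to $\eta=\e\w_0^2/|\Delta|$. For refractive index $n<5/3$, the detuning $\Delta$ vanishes at two values of $\w_0$, and these must be excluded from Theorem 1 of \cite{GWH}.

\medskip\noindent{\bf Analytical, Theorems \ref{thm:main} and \ref{thm:lower}:}
For $H^3$ envelopes of any size and for any $T_0$, we bound the relative error of NLCME by $C\eta$ when $\eta$ is small. The constant is independent of $\e$ and $\w_0$. We also prove a matching lower bound, which applies to every solution of AMLE. Away from resonance, the condition $\e\w_0^2\ll1$ proposed in \cite{GWH} is therefore both sufficient and necessary.

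\medskip\noindent{\bf Analytical, Theorem \ref{thm:kdv}:}
We replace NLCME by two coupled modified Korteweg-de Vries equations (CmKdV). Their error is at most $C\e/|\Delta|$, uniformly for bounded $\e\w_0^2$. This includes the regime in which the error of NLCME is as large as the pulse. CmKdV is the system of \cite{SW} with a dispersive term in the carrier phase. The modified KdV equation is a known formal model for short pulses in homogeneous transparent media \cite{LS}, and KdV systems have been justified for long waves in hyperbolic systems \cite{BC}.

\medskip
As in \cite{KSM,GWH}, we construct an approximate solution and then estimate the error. The difficulty is that each perturbation of the oscillator enters the energy estimate multiplied by $\w_0$. In stiff systems, variable coefficients can drive fast oscillations to short wavelengths, and uniform estimates are usually obtained by preparing the data; see Duch\^ene, Duran and Msheik \cite{DDM}. Our data may excite the fast oscillator at the order of the error. We remove the factor $\w_0$ from the $H^1$ estimate by correcting the energy (Proposition \ref{prop:linear}). We then obtain pointwise control by comparing the error with its translate by one wavelength.

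In \S\ref{sec:eq} we give the equations and state the theorems, and in \S\ref{sec:phen} we interpret them regime by regime. CmKdV is derived in \S\ref{sec:deriv}, and its initial value problem is treated in \S\ref{sec:ivp}. The upper bounds are proved in \S\ref{sec:valid} and the lower bound in \S\ref{sec:lower}. Open questions are listed in \S\ref{sec:summary}. The appendix collects the facts needed about the dispersion relation.

\medskip\noindent{\bf Notation and Conventions}\\
We fix $n>1$, $\nu\in\mathbb R$, a nonlinearity $g$, and arbitrary positive numbers $\w_*,K,T_0,\Lambda$. The two variable parameters satisfy
\[
0<\e\le1,\qquad \w_*\le\w_0<\infty .
\]
Positive constants $C$ and $c$ may depend on the fixed quantities, but {\it never on $\e$ or $\w_0$}. We write $a\asymp b$ if $cb\le a\le Cb$. The $L^p$ norm in $z$ is $\|\cdot\|_p$. The slow variables are $T=\e t$ and $Z=\e z$. For functions of $z$ we set
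\[
f^\sharp(z)=f(z+2\pi),\qquad \delta f=f^\sharp-f .
\]
For functions of $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, $\langle f\rangle$ is the mean, $f_m$ is the $m$-th Fourier coefficient, and $\Pi f=f_1e^{i\theta}+f_{-1}e^{-i\theta}$.

\section{The AMLE, NLCME and CmKdV Equations}\label{sec:eq}

\subsection{AMLE, its dispersion relation and parameter regimes}

We use the dimensionless form of AMLE from \cite{GWH}, in units where the Bragg wavenumber is one. With $\chi=n^2-1$ and $\mu=\w_0^{-2}$, it reads
\begin{subequations}\label{eq:AMLE}
\begin{align}
&D_t=B_z,\qquad B_t=E_z,\qquad D=E+P,\label{eq:maxwell}\\
&\mu P_{tt}+(1-2\e\nu\cos2z)P+g(P)=\chi E .\label{eq:osc}
\end{align}
\end{subequations}
We regard it as a first order system for the real vector $u=(E,B,P,Q)$, where $Q=P_t/\w_0$.

\begin{HN}\label{hyp}
The function $g$ is smooth and odd, and $g(P)=-\phi P^3+\order(P^5)$ as $P\to0$, with $\phi\ne0$.
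\end{HN}

This is assumed throughout. It covers the cubic oscillator and its saturated versions.

The linear homogeneous system has the solution $e^{i(\xi z-\tau t)}$ when
\begin{equation}\label{eq:L}
L(\xi,\tau):=(\xi^2-\tau^2)(1-\mu\tau^2)-\chi\tau^2=0 .
\end{equation}
For $\xi>0$ let $\Omega(\xi)$ be the smaller of the two positive roots. The carrier frequency is $\w=\Omega(1)$. The detunings of the two third harmonics are measured by
\begin{equation}
\beta=\frac{3\w-\Omega(3)}{24},\qquad \Delta=1-\frac{9\w^4}{\w_0^2}.
\end{equation}
Set
\begin{equation}
\lambda=\frac\e\beta,\qquad \rho=\frac{\e}{|\Delta|},\qquad \eta=\frac{\e\w_0^2}{|\Delta|},
\end{equation}
with $\rho=\eta=\infty$ if $\Delta=0$. We check in the appendix that
\begin{equation}\label{eq:sizes}
\w\asymp1-\w^2\asymp1-\mu\w^2\asymp1,\qquad \beta\asymp\mu,\qquad \e\le8\rho,\qquad \eta\asymp\lambda+\rho .
\end{equation}
In particular $\lambda\asymp\e\w_0^2$ and $\mu\lambda\asymp\e$.

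\subsection{The envelope equations and Main Results}

Define\footnote{The solvability condition in \S4 of \cite{GWH} gives these values. The closed formula for $\Gamma$ printed in the arXiv version of that paper lacks a factor $v/2$.}
\[
\gamma=\frac{\chi}{1-\mu\w^2}=\frac1{\w^2}-1,\quad
v=\frac{\w(1-\mu\w^2)}{1-\mu\w^4},\quad
\alpha=\frac{\w(1-\w^2)}{2(1-\mu\w^4)},\quad
\kappa=\alpha\nu,\quad \Gamma=3\alpha\gamma^2\phi .
\]
By \eqref{eq:sizes}, $\gamma\asymp v\asymp\alpha\asymp1$. With $\cD_\pm=\pT\pm v\pZ$, NLCME is
\begin{equation}\label{eq:cme}
i\cD_\pm E_\pm+\kappa E_\mp+\Gamma\bigl(|E_\pm|^2+2|E_\mp|^2\bigr)E_\pm=0,\qquad E_\pm(0)=A_\pm .
\end{equation}
We always assume $\|A_\pm\|_{H^3}\le K$, and we put $U^0_\pm=E_\pm e^{i\theta}+\cc$

CmKdV is the following system for real profiles $U_\pm(T,Z,\theta)$, $\theta\in\mathbb T$:
\begin{subequations}\label{eq:kdv}
\begin{align}
&\cD_\pm U_\pm+\lambda^{-1}(\pth^3+\pth)U_\pm=\pth F_\pm(U),\qquad U_\pm(0)=A_\pm e^{i\theta}+\cc,\\
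&F_\pm(U)=\kappa\,\Pi U_\mp+\Gamma\Bigl(\tfrac13U_\pm^3+\langle U_\mp^2\rangle U_\pm\Bigr).
\end{align}
\end{subequations}
The profile $U^0$ solves the same system with $F$ replaced by $\Pi F$.

Let $\theta_\pm=\pm z-\w t$. A pair of profiles determines the wave packet
\[
\cW[U](t,z)=\sqrt\e\sum_\pm\Bigl(U_\pm,\ \mp\frac{U_\pm}{\w},\ \gamma U_\pm,\ -\frac{\gamma\w}{\w_0}\pth U_\pm\Bigr)(\e t,\e z,\theta_\pm).
\]
The two approximations are $u_\CM=\cW[U^0]$ and $u_\KdV=\cW[U]$. They agree at $t=0$. We solve AMLE with data
\begin{equation}\label{eq:data}
u(0)=u_\CM(0)+r_0,\qquad \|r_0\|_{H^1}\le K\e .
\end{equation}
Some statements also ask that the perturbation vary slowly from one wavelength to the next:
\begin{equation}\label{eq:data2}
\|\delta r_0\|_{H^1}\le K\e^2 .
\end{equation}
Both conditions hold for $r_0=0$. For suitable $K$ they also hold for $r_0=\e^{3/2}f(\e z,z)$ with $f\in H^3(\mathbb R\times\mathbb T)$.

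\begin{thm}\label{thm:main}
There are constants $\eta_0,C>0$, independent of $\e$ and $\w_0$, with the following property. If $\eta\le\eta_0$, the solution of AMLE with data \eqref{eq:data} exists on $[0,T_0/\e]$, and on this interval
\begin{equation}\label{eq:main}
\|u-u_\CM\|_{H^1}\le C\eta,\qquad \|u\|_\infty\le C\sqrt\e .
\end{equation}
If \eqref{eq:data2} also holds, then $\|u-u_\CM\|_\infty\le C\sqrt\e\,\eta$.
\end{thm}

The next theorem shows that both rates, and the restriction on $\eta$, are optimal. It places no upper bound on $\w_0$ and no condition on $u(0)$.

\begin{thm}\label{thm:lower}
Suppose that $\|A_+A_-\|_\infty\ge1/K$. There are $\e_0,c>0$ such that, for all $\e\le\e_0$ and $\w_0\ge\w_*$, every solution $u\in C([0,T_0/\e];H^1)$ of AMLE satisfies
\begin{equation}\label{eq:lowinf}
\sup_{0\le t\le T_0/\e}\|P-P_\CM\|_\infty\ge c\sqrt\e\,\min(\eta,1).
\end{equation}
If moreover $|P|\le K_1\sqrt\e$ on this time interval, then, with $\e_0$ and $c$ depending also on $K_1$,
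\begin{equation}\label{eq:low2}
\sup_{0\le t\le T_0/\e}\|P-P_\CM\|_2\ge c\min(\eta,1).
\end{equation}
\end{thm}

CmKdV removes the factor $\w_0^2$ from the error and does not need $\e\w_0^2$ to be small.

\begin{thm}\label{thm:kdv}
The solution of CmKdV exists for all $T\ge0$. For each $\Lambda$ and $T_0$ there are $\rho_0,C>0$ with the following property. If $\e\w_0^2\le\Lambda$ and $\e/|\Delta|\le\rho_0$, the solution of AMLE with data \eqref{eq:data}, \eqref{eq:data2} exists on $[0,T_0/\e]$, and on this interval
\begin{equation}\label{eq:kdvest}
\|u-u_\KdV\|_{H^1}\le \frac{C\e}{|\Delta|},\qquad
\|u-u_\KdV\|_\infty\le \frac{C\e^{3/2}\w_0^{1/2}}{|\Delta|}.
\end{equation}
\end{thm}

\section{The Envelope Equations and Physical Phenomena}\label{sec:phen}

We now read the theorems in each parameter regime, for envelopes as in Theorem \ref{thm:lower}.

\subsection{Fixed response time, no resonance}

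If $\w_0$ is fixed and $\Delta\ne0$, then $\eta$ is a constant multiple of $\e$. Theorem \ref{thm:main} reduces to the $H^1$ estimate of \cite{GWH}. It also gives the pointwise rate $\e^{3/2}$ seen in the simulations of that paper. By Theorem \ref{thm:lower} neither rate can be improved.

\subsection{Fast response}

Let $\w_0=\e^{-a}$ with $a>0$, so that $\Delta\to1$. For $a<1/2$ the relative error of NLCME is of exact order $\e^{1-2a}$, while the $H^1$ error of CmKdV is $\order(\e)$. At $a=1/2$ NLCME fails, and CmKdV keeps its accuracy for every $T_0$. The carrier is then no longer sinusoidal, but dispersion in $\theta$ keeps its profile smooth. For $a>1/2$ NLCME fails as well.

\subsection{Fixed response time, third harmonic resonance}

The product of two forward waves and one backward wave has wavenumber $1$ and frequency $3\w$. It lies on the upper branch of \eqref{eq:L} exactly when $\Delta=0$. As shown in the appendix, this happens if and only if $n\le5/3$ and
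\begin{equation}\label{eq:res}
\w_0=\frac{5\pm\sqrt{25-9n^2}}{3n^2}.
\end{equation}
At these values \eqref{eq:lowinf} and Sobolev's inequality give an $H^1$ error of at least $c\sqrt\e$. So the $\order(\e)$ bound of \cite{GWH}, whose derivation treats this harmonic as nonresonant, needs the added hypothesis $\Delta\ne0$.

\subsection{The general criterion and gap solitons}

Theorems \ref{thm:main} and \ref{thm:lower} together give the following.

\begin{cor}
Let $\e\to0$, let $\w_0\ge\w_*$ depend on $\e$ in any way, and let $\|A_+A_-\|_\infty\ge1/K$. AMLE has solutions with $\sup_{t\le T_0/\e}\|u-u_\CM\|_\infty=o(\sqrt\e)$ if and only if $\e\w_0^2/|\Delta|\to0$.
\end{cor}

For $\nu\ne0$ the corollary applies to each gap soliton of \cite{AW}, with its two shape parameters held fixed. Indeed, neither component of such a soliton vanishes, and $v$, $|\kappa|$ and $|\Gamma|$ stay between positive constants.

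\section{Derivation of the Coupled Modified KdV Equations}\label{sec:deriv}

This section constructs the approximate solution by the method of multiple scales. The neglected terms are estimated in \S\ref{sec:residual}.

Eliminating $E$ and $B$ from \eqref{eq:AMLE} gives
\begin{equation}\label{eq:scalar}
\cL P=\Box\bigl(2\e\nu\cos(2z)P-g(P)\bigr),\qquad
\Box=\pt^2-\pz^2,\quad \cL=\Box(\mu\pt^2+1)+\chi\pt^2 .
\end{equation}
For a profile $f(T,Z,\theta_+,\theta_-)$, periodic in both phases, write
\[
[f](t,z)=\sqrt\e\,f(\e t,\e z,z-\w t,-z-\w t).
\]
On profiles, $\pt$ and $\pz$ act as $\pt^0+\e\pT$ and $\pz^0+\e\pZ$, where
\[
\pt^0=-\w(\partial_{\theta_+}+\partial_{\theta_-}),\qquad \pz^0=\partial_{\theta_+}-\partial_{\theta_-}.
\]
Let $f_{j,l}$ be the coefficient of $e^{i(j\theta_++l\theta_-)}$. The operators $\cL^0$ and $\Box^0$, obtained by dropping the slow derivatives, multiply this coefficient by
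\[
L_{j,l}=L\bigl(j-l,(j+l)\w\bigr),\qquad \Box_{j,l}=(j-l)^2-(j+l)^2\w^2 .
\]
Both symbols are unchanged under $(j,l)\mapsto(l,j)$ and $(j,l)\mapsto(-j,-l)$.

For odd $m$ put $\beta_m=\beta(m^3-m)$ and $\ell_m=L(m,m\w-\beta_m)$. Define the cubic polynomial $M_m$ by
\begin{equation}\label{eq:division}
L(m,m\w+Y)=\ell_m+M_m(Y)(Y+\beta_m),
\end{equation}
and let
\[
q_m=M_m(0)-mL_\tau(1,\w),\qquad q_m'=L_\xi(m,m\w)-mL_\xi(1,\w).
\]
The following lemma is proved in the appendix.

\begin{lem}\label{lem:symbols}
{\rm(a)} $vL_\tau(1,\w)+L_\xi(1,\w)=0$ and $\alpha L_\tau(1,\w)=-(1-\w^2)$.

{\rm(b)} $L_{m,0}=-\mu\w^2(1-\w^2)(m^4-m^2)$, $L_{2,-1}=8(1-\mu\w^2)$ and $L_{2,1}=-8\Delta$. In general $|L_{j,l}+4jl|\le C\mu(|j|+|l|)^4$.

{\rm(c)} $q_m=q_m'=0$ for $|m|=1$, and $|q_m|+|q_m'|\le C\mu|m|^9$.

{\rm(d)} $\ell_m=0$ for $|m|=1,3$, and $|\ell_m|\le C\mu^2m^{12}$.
\end{lem}

We seek $P$ in the form $[p^0+\e p^1]$.

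\subsubsection*{$\order(\e^{1/2})$}

When $\mu$ is small, all modes $(m,0)$ and $(0,m)$ are nearly resonant. We keep all the odd ones at leading order:
\begin{equation}\label{eq:p0}
p^0=\gamma\bigl(U_+(T,Z,\theta_+)+U_-(T,Z,\theta_-)\bigr).
\end{equation}

\subsubsection*{$\order(\e^{3/2})$}

The right side of \eqref{eq:scalar} is then $\e[\Box^0G]$ to leading order, where
\begin{equation}\label{eq:G}
G=2\nu\cos(\theta_+-\theta_-)\,p^0+\phi\,(p^0)^3 .
\end{equation}
Since $U_\pm$ contain only odd harmonics, $\langle U_\pm\rangle=\langle U_\pm^3\rangle=0$. Averaging $G$ over one phase gives
\[
\alpha G_{m,0}=\gamma F_{+,m},\qquad \alpha G_{0,m}=\gamma F_{-,m}.
\]
Put $X=-i\e\pZ$, $Y=i\e\pT$ and $p_m=\gamma U_{+,m}$. On the mode $(m,0)$ the operator $\cL$ acts as $L(m+X,m\w+Y)$. By \eqref{eq:division} and Lemma \ref{lem:symbols}, its principal part is $mL_\tau(1,\w)(Y+\beta_m-vX)$. Balancing this against $\e\Box_{m,0}G_{m,0}$ gives
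\begin{equation}\label{eq:modes}
(Y+\beta_m)p_m=vXp_m-\e\alpha mG_{m,0}.
\end{equation}
This is exactly the $m$-th Fourier coefficient of the forward equation in \eqref{eq:kdv}. The modes $(0,m)$ give the backward equation. Our choice of $\beta$ makes the linear frequency of the third harmonic exact, which is what allows an error of order $\e$ for all $\w_0$.

The remaining modes are removed by the corrector
\begin{equation}\label{eq:p1}
p^1_{j,l}=G_{j,l}\times
\begin{cases}
3\alpha q_3/L_{3,0}, & jl=0,\ |j|+|l|=3,\\
\Box_{j,l}/L_{j,l}, & jl\ne0,\ |j|+|l|=3,\\
-\Box_{j,l}/(4jl), & jl\ne0,\ |j|+|l|\ge5,\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
In the third line we divide by $-4jl$ because $L_{j,l}$ itself may vanish for high harmonics. By Lemma \ref{lem:symbols}, the multiplier in \eqref{eq:p1} is at most $C|\Delta|^{-1}(|j|+|l|)^2$ in modulus. It is real and even, so $p^1$ is real.

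\section{The initial value problem for AMLE, NLCME and CmKdV}\label{sec:ivp}

For fixed parameters AMLE is a semilinear symmetric hyperbolic system. By the contraction principle it has a unique local $H^1$ solution, which continues as long as its $H^1$ norm is bounded; see \cite[\S5]{GWH}. For the envelope equations we need bounds that are uniform in $\lambda$. In this section and the next we assume $\e\w_0^2\le\Lambda$, so that $\lambda\le C$.

\medskip\noindent{\bf Classes of profiles:}
Let $s\in\{0,1,2,3\}$. A family of smooth profiles, in one or two phases, belongs to $\cS^s$ if for all integers $k,j,N\ge0$
\begin{equation}\label{eq:class}
\sup_{0\le T\le T_0}\|(\e\pT)^k\pZ^jf\|_{L^2_ZH^N_\theta}\le C_{k,j,N}\,\e^{-(j-s)_+}.
\end{equation}
We write $f=O_s(\sigma)$ if $f/\sigma\in\cS^s$. Each class is preserved by $\e\pT$, by $\e\pZ$, and by Fourier multipliers of polynomial growth in the phases. The operator $\pZ$ maps $\cS^s$ to $\cS^{s-1}$.

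By Sobolev's inequality, \eqref{eq:class} also holds in $L^\infty_Z$ with $(j+1-s)_+$ in place of $(j-s)_+$. To estimate a product, place the factor with the most $Z$ derivatives in $L^2_Z$ and the others in $L^\infty_Z$. For $s\ge1$ and $j_1\ge j_2\ge\dots$ we have
\begin{equation}\label{eq:count}
(j_1-s)_++\sum_{i\ge2}(j_i+1-s)_+\le\Bigl(\sum_ij_i-s\Bigr)_+ .
\end{equation}
So for $s\ge1$ the class $\cS^s$ is an algebra. It is also closed under composition with smooth functions vanishing at zero.

\medskip\noindent{\bf A linear estimate:}
Let $\cT_\pm=\cD_\pm+\lambda^{-1}(\pth^3+\pth)$. Let $\cP$ be the identity or the projection onto the harmonics $|m|\ge5$. Consider real solutions $w=\cP w$ of
\begin{equation}\label{eq:linprof}
\cT_\pm w_\pm=\cP\,\pth\Bigl(\kappa\Pi w_\mp+a_\pm w_\pm+a'_\pm\langle a''_\pm w_\mp\rangle\Bigr)+f_\pm ,
\end{equation}
with real coefficients $a,a',a''$. Any difference $F(U)-F(U')$ has the form of the bracket, with $w=U-U'$ and with coefficients that are polynomials in $U$, $U'$ and the means of their squares.

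\begin{lem}\label{lem:prof}
{\rm(a)} Suppose the coefficients are bounded in $L^\infty_{T,Z}H^N_\theta$ for every $N$. Then for $p=2,\infty$ and every $N$,
\[
\sup_T\|w\|_{L^p_ZH^N_\theta}\le C_N\Bigl(\|w(0)\|_{L^p_ZH^N_\theta}+\sup_T\|f\|_{L^p_ZH^N_\theta}\Bigr).
\]
{\rm(b)} If $w\in C([0,T_0];H^\infty)$, and the coefficients, $f$ and $w(0)$ belong to $\cS^3$, then $w\in\cS^3$.
\end{lem}

\begin{proof}
Pair \eqref{eq:linprof} with $w_\pm$ in $H^N(\mathbb T)$. The term containing $\lambda^{-1}$ is skew and drops out. One integration by parts gives $|(\pth(aw),w)_{H^N}|\le C\|w\|_{H^N}^2$. Hence
\[
\cD_\pm\|w_\pm\|_{H^N_\theta}\le C\bigl(\|w_+\|_{H^N_\theta}+\|w_-\|_{H^N_\theta}\bigr)+\|f_\pm\|_{H^N_\theta}.
\]
Integrate along characteristics, take $L^p_Z$ norms and apply Gronwall's inequality. This proves (a).

For (b), we show by induction on $j$ that $\pZ^jw$ is bounded by $C\e^{-(j-3)_+}$ in $L^2_ZH^N_\theta$ and by $C\e^{-(j-2)_+}$ in $L^\infty_ZH^N_\theta$, for all $N$. The function $\pZ^jw$ solves \eqref{eq:linprof} with source $\pZ^jf$ plus products of total $Z$ order $j$, in which $w$ carries fewer than $j$ such derivatives. These products obey the required bounds by \eqref{eq:count} and by $\sum_i(j_i-2)_+\le(j-2)_+$. Part (a) completes the induction. Finally, powers of $\e\pT$ are read off from the equation, since $\e/\lambda=\beta$ is bounded.
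\end{proof}

\noindent{\bf Global existence:}
Let $\tilde A_\pm$ be obtained from $A_\pm$ by deleting the Fourier frequencies of modulus greater than $1/\e$. Let $\tilde U$ and $\tilde U^0$ be the CmKdV and NLCME profiles with these data.

\begin{prop}\label{prop:global}
CmKdV has a unique solution with $U\in C([0,T_0];H^2_ZH^N_\theta)$ for all $N$. It contains only odd harmonics, and
\[
\sup_T\|U\|_{H^3_ZH^N_\theta}\le C_N,\qquad
\sup_T\|U-\tilde U\|_{H^1_ZH^N_\theta}\le C_N\e^2,\qquad \tilde U\in\cS^3 .
\]
The same holds for $U^0$ and $\tilde U^0$, with no restriction on $\e\w_0^2$.
\end{prop}

\begin{proof}
First cut the data off at a frequency $M\ge1$, so that they lie in $H^\infty$. The quasilinear part of \eqref{eq:kdv} is diagonal, and the dispersive term is skew with constant coefficients. The usual energy method \cite[Ch.~2]{Maj} therefore gives a local $H^\infty(\mathbb R\times\mathbb T)$ solution, which continues while its Sobolev norms are bounded. The symmetry $U(\theta)\mapsto-U(\theta+\pi)$ shows that only odd harmonics occur.

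{\it Derivatives in $\theta$.} On a characteristic $Z=Z_0\pm vT$, the function $y=U_\pm$ solves
\[
y_T=-\lambda^{-1}\bigl(y_{\theta\theta\theta}-6\sigma y^2y_\theta\bigr)+s(T)y_\theta+f,
\qquad \sigma=\lambda\Gamma/6,\quad f=\kappa\,\pth\Pi U_\mp ,
\]
where $s(T)$ is real and $|\sigma|\le C$. Translations and the modified KdV flow $y_T+y_{\theta\theta\theta}=6\sigma y^2y_\theta$ conserve the classical integrals \cite{MGK}
\[
I_0=\int y^2,\qquad I_1=\int (y_\theta^2+\sigma y^4),\qquad
I_2=\int (y_{\theta\theta}^2+10\sigma y^2y_\theta^2+2\sigma^2y^6).
\]
Thus $dI_k/dT=I_k'(y)f$, and $\lambda^{-1}$ does not appear. Since $f$ is a first harmonic, each of its norms in $\theta$ is at most $C\|U_\mp\|_{L^2_\theta}$.

For $k=0$ we obtain $\cD_\pm\|U_\pm\|_{L^2_\theta}\le|\kappa|\,\|U_\mp\|_{L^2_\theta}$. So $U$ is bounded in $L^\infty_ZL^2_\theta$, and $f$ is bounded with all its $\theta$ derivatives. Now $\|y\|_{L^\infty_\theta}^2\le C\|y\|_{H^1_\theta}$, and therefore
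\[
\bigl|I_1-\|y_\theta\|^2_{L^2_\theta}\bigr|+|I_1'(y)f|\le C\bigl(1+\|y_\theta\|_{L^2_\theta}\bigr).
\]
This bounds $y$ in $H^1_\theta$. With that bound, $I_2-\|y_{\theta\theta}\|^2_{L^2_\theta}$ and $I_2'(y)f$ are bounded. So $y$ is bounded in $H^2_\theta\subset W^{1,\infty}_\theta$. The standard commutator estimate
\[
\frac{d}{dT}\|y\|_{H^N_\theta}\le C_N\|y\|_{W^{1,\infty}_\theta}^2\|y\|_{H^N_\theta}+\|f\|_{H^N_\theta}
\]
then bounds $U$ in $L^\infty_ZH^N_\theta$ for every $N$.

{\it Derivatives in $Z$.} The function $\pZ^jU$ solves an equation \eqref{eq:linprof} whose coefficients have just been bounded. Its source consists of products of lower derivatives of total order $j$. The induction in Lemma \ref{lem:prof}(b) gives $\|\pZ^jU\|_{L^2_ZH^N_\theta}\le C_{j,N}M^{(j-3)_+}$. Hence the solution exists up to $T_0$. For $M=1/\e$ the equation supplies the bounds on powers of $\e\pT$, so $\tilde U\in\cS^3$.

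{\it Removal of the cutoff.} The bounds in $H^3_ZH^N_\theta$ do not depend on $M$. Apply Lemma \ref{lem:prof}(a) to the difference of two solutions and to its first two $Z$ derivatives. This gives Lipschitz dependence on the data in $H^j_ZH^N_\theta$ for $j=0,1,2$. Existence follows by letting $M\to\infty$, and the case $j=0$ gives uniqueness. The estimate for $U-\tilde U$ follows from $\|A_\pm-\tilde A_\pm\|_{H^1}\le C\e^2$.

For NLCME the estimate of $I_0$ is the same, and it controls all $\theta$ derivatives because only first harmonics are present. The other steps are unchanged.
\end{proof}

\noindent{\bf Size of the higher harmonics:}
We use normal form corrections, in the spirit of the averaging argument for periodic KdV in \cite{BIT}.

\begin{prop}\label{prop:harm}
We have $\tilde U-\tilde U^0=O_3(\lambda)$ and $\pT\tilde U=O_2(1)$. The part of $\tilde U$ with $|m|\ge5$ is $O_3(\lambda^2)$.
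\end{prop}

\begin{proof}
We drop the tildes. Put $h_\pm=-\frac{\Gamma}{24}E_\pm^3e^{3i\theta}+\cc$ Then
\[
(\pth^3+\pth)h=(1-\Pi)\pth F(U^0),
\]
and $\cD_\pm h_\pm\in\cS^3$ by \eqref{eq:cme}. Hence
\[
\cT(U^0+\lambda h)=\pth F(U^0+\lambda h)+O_3(\lambda).
\]
Lemma \ref{lem:prof}(b), applied to $(U-U^0-\lambda h)/\lambda$, gives the first claim. Since $(\pth^3+\pth)U^0=0$, the second claim follows from \eqref{eq:kdv}.

For the last claim we omit the index $\pm$. The Fourier coefficients satisfy
\[
\bigl(\cD-i\lambda^{-1}(m^3-m)\bigr)U_m=imF_m .
\]
In particular $\cD U_1=O_3(1)$. By the first claim, $F_3=\frac\Gamma3U_1^3+O_3(\lambda)$. So $U_3'=U_3+\frac{\lambda\Gamma}{24}U_1^3$ satisfies $(\cD-24i/\lambda)U_3'=O_3(\lambda)$. Split
\[
U_1^2U_3=H_0+H_{24},\qquad H_0=-\tfrac{\lambda\Gamma}{24}U_1^5,\qquad H_{24}=U_1^2U_3' .
\]
For $k=0,24$, both $H_k$ and $(\cD-ik/\lambda)H_k$ are $O_3(\lambda)$.

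Let $\cP$ project onto $|m|\ge5$, and let $w=\cP U$. In $\cP(U-w)^3$, the only terms with fewer than two third harmonic factors are $3U_1^2U_3e^{5i\theta}+\cc$ Therefore, with a real $a\in\cS^3$,
\[
\cT w=\cP\pth(aw)+\bigl(5i\Gamma(H_0+H_{24})e^{5i\theta}+\cc\bigr)+O_3(\lambda^2).
\]
The function
\[
h'=-5\lambda\Gamma\Bigl(\frac{H_0}{120}+\frac{H_{24}}{96}\Bigr)e^{5i\theta}+\cc
\]
is $O_3(\lambda^2)$, and $\cT h'$ equals the middle term above up to $O_3(\lambda^2)$. Since $w(0)=0$, Lemma \ref{lem:prof}(b) gives $w-h'=O_3(\lambda^2)$.
\end{proof}

\section{Validity for times of order $\e^{-1}$; proof of Theorems \ref{thm:main} and \ref{thm:kdv}}\label{sec:valid}

Assume $\rho\le1$. Define $p^0$, $G$ and $p^1$ by \eqref{eq:p0}, \eqref{eq:G} and \eqref{eq:p1}, using $\tilde U$. Set
\begin{align*}
\mathsf P&=p^0+\e p^1, &
G^\e&=2\nu\cos(\theta_+-\theta_-)\mathsf P-\e^{-3/2}g(\sqrt\e\,\mathsf P),\\
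\mathsf E&=\chi^{-1}\bigl((\mu\pt^2+1)\mathsf P-\e G^\e\bigr), &
\mathsf D&=\mathsf E+\mathsf P .
\end{align*}
Since $g$ is odd, these profiles contain only modes with $j+l$ odd, and $\pz^0$ has a bounded inverse on such modes. Let
\[
\mathcal I=(\pz^0)^{-1}-\e\pZ(\pz^0)^{-2},\qquad \mathsf B=\mathcal I\pt\mathsf D,\qquad
u_\app=\bigl[(\mathsf E,\mathsf B,\mathsf P,\w_0^{-1}\pt\mathsf P)\bigr].
\]
By construction $u_\app$ satisfies the oscillator equation \eqref{eq:osc} exactly. Its residual in the first order system is
\[
\Res=\bigl[(\pt\mathsf D-\pz\mathsf B,\ \pt\mathsf B-\pz\mathsf E,\ 0,\ 0)\bigr],
\]
and carries no factor $\w_0$.

Sobolev's inequality in the phases and in $Z$ gives
\begin{equation}\label{eq:br1}
\|[f]\|_{H^1}+\e^{-1/2}\|[f]\|_\infty\le C\|f\|_{H^1_ZH^3_\theta}.
\end{equation}
It also gives $\|[f]\|_{H^1}\le C$ for $f\in\cS^0$, and $\|[f]\|_{W^{1,\infty}}\le C\sqrt\e$ for $f\in\cS^1$. A shift of $z$ by $2\pi$ leaves the phases unchanged and shifts $Z$ by $2\pi\e$. Applying the last two bounds to $\pZ f$, we get
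\begin{equation}\label{eq:br2}
\|\delta[f]\|_{H^1}\le C\e\quad(f\in\cS^1),\qquad
\|\delta[f]\|_{W^{1,\infty}}\le C\e^{3/2}\quad(f\in\cS^2).
\end{equation}

\begin{prop}[Estimation of the residual]\label{prop:res}
$\Res=[O_1(\e\rho)]$ and $u_\app-\cW[\tilde U]=[O_2(\rho)]$.
\end{prop}

\begin{prop}[Uniform linear estimate]\label{prop:linear}
Let $b=\bar b+\zeta_t$, where $\bar b$ and $\zeta$ are smooth real functions on $[0,T_0/\e]\times\mathbb R$. Suppose that they and all their derivatives are bounded independently of $\e$ and $\w_0$, and that $|\bar b_t|\le C\e$. If $\e\w_0^2\le\Lambda$ and $\e$ is below a fixed constant, every $H^1$ solution of
\begin{equation}\label{eq:lin}
D_t=B_z,\qquad B_t=E_z,\qquad D=E+P,\qquad \mu P_{tt}+(1+\e b)P=\chi E
\end{equation}
satisfies $\|u(t)\|_{H^1}\le C\|u(s)\|_{H^1}$ for $0\le s\le t\le T_0/\e$.
\end{prop}

\begin{prop}[Estimation of the error]\label{prop:err}
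Let $u$ have data \eqref{eq:data}, and put $y_0=\|\delta r_0\|_{H^1}+\e\w_0\rho$. There is $c_0>0$ such that, if $\rho\le c_0$ and $\eta y_0\le c_0\e$, then $u$ exists on $[0,T_0/\e]$ and $R=u-u_\app$ satisfies
\[
\|R\|_{H^1}\le C\rho,\qquad \|R\|_\infty\le C(\rho y_0)^{1/2}.
\]
\end{prop}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:kdv}]
Global existence follows from Proposition \ref{prop:global}, since $T_0$ and $\Lambda$ are arbitrary. By \eqref{eq:sizes}, $\eta\le C$. By \eqref{eq:data2}, $y_0\le C\e\w_0\rho$. Hence
\[
\eta y_0/\e\le C\eta\,\w_0\rho=C\eta^{3/2}\rho^{1/2}\le C\rho^{1/2},
\]
and Proposition \ref{prop:err} applies if $\rho_0$ is small. It gives $\|R\|_{H^1}\le C\rho$ and $\|R\|_\infty\le C(\e\w_0)^{1/2}\rho$. Now write
\[
u-u_\KdV=R+(u_\app-\cW[\tilde U])+\cW[\tilde U-U].
\]
Propositions \ref{prop:global} and \ref{prop:res}, with \eqref{eq:br1}, give \eqref{eq:kdvest}.
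\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\eta\le1$ we may take $\Lambda=8$. We have $\rho\le C\eta$ and $y_0\le2K\e+\e\eta/\w_*\le C\e$. So Proposition \ref{prop:err} applies if $\eta_0$ is small. By Propositions \ref{prop:global}--\ref{prop:res} and \eqref{eq:br1},
\[
\|u_\app-u_\CM\|_{H^1}+\e^{-1/2}\|u_\app-u_\CM\|_\infty\le C(\rho+\lambda+\e^2)\le C\eta .
\]
Together with the bounds on $R$, this proves \eqref{eq:main}. Under \eqref{eq:data2} we also have $\|R\|_\infty\le C(\e\w_0)^{1/2}\rho\le C\sqrt\e\,\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:res}: the residual}\label{sec:residual}

By Propositions \ref{prop:global} and \ref{prop:harm}, $p^0$ and $G$ lie in $\cS^3$, and their first derivatives in $T$ and $Z$ lie in $\cS^2$. The same is true of $|\Delta|p^1$. Also $G^\e=G+O_3(\rho)$, by Hypothesis \ref{hyp}. Each term of $\cL-\cL^0$ and of $\Box-\Box^0$ contains a factor $\e\pT$ or $\e\pZ$. Hence
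\begin{equation}\label{eq:r}
r:=\cL\mathsf P-\e\Box G^\e=\cL p^0+\e\cL^0p^1-\e\Box^0G+O_2(\e\rho).
\end{equation}
We claim that $r=O_1(\e\rho)$. All multipliers below have polynomial growth in the mode numbers, so the estimates for individual modes can be summed.

{\it Modes $(m,0)$.} The terms $X^2p_m$ and $XYp_m$ are $O_1(\e^2)$. So is the result of applying $Y$ to the right side of \eqref{eq:modes}. By \eqref{eq:division} and \eqref{eq:modes}, we have modulo $O_1(\e^2)$
\begin{align*}
L(m+X,m\w+Y)p_m&=\ell_mp_m+M_m(0)\bigl(vXp_m-\e\alpha mG_{m,0}\bigr)+L_\xi(m,m\w)Xp_m\\
&=\e\Box_{m,0}G_{m,0}+\ell_mp_m+(vq_m+q_m')Xp_m-\e\alpha mq_mG_{m,0}.
\end{align*}
The second equality uses Lemma \ref{lem:symbols}(a). The first term cancels in \eqref{eq:r}. For the other three we use Lemma \ref{lem:symbols}, Proposition \ref{prop:harm} and $\mu\lambda\asymp\e$.
\begin{itemize}
\item The term $\ell_mp_m$ vanishes for $|m|\le3$. For $|m|\ge5$ it is $O_3(\mu^2\lambda^2)=O_3(\e^2)$.
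\item The term $(vq_m+q_m')Xp_m$ vanishes for $|m|=1$. Otherwise it is $O_2(\mu\e\lambda)=O_2(\e^2)$.
\item The last term vanishes for $|m|=1$. For $|m|=3$ it cancels against $\e L_{3,0}p^1_{m,0}$, because $q_{-3}=-q_3$. For $|m|\ge5$ each product in $G_{m,0}$ contains a higher harmonic of $\tilde U$, so the term is $O_3(\e\mu\lambda)=O_3(\e^2)$.
\end{itemize}
The modes $(0,m)$ are treated in the same way, with $X$ replaced by $-X$.

{\it Modes with $jl\ne0$.} Here $\cL p^0$ does not contribute. If $|j|+|l|=3$, the other two terms in \eqref{eq:r} cancel. If $|j|+|l|\ge5$, their sum is
\[
-\e\,\frac{L_{j,l}+4jl}{4jl}\,\Box_{j,l}G_{j,l}.
\]
First harmonics alone produce only modes with $|j|+|l|\le3$ in \eqref{eq:G}. So $G_{j,l}=O_3(\lambda)$, and this sum is $O_3(\e\mu\lambda)=O_3(\e^2)$. The claim follows.

Next, $\pt^2\mathsf D-\pz^2\mathsf E=r/\chi$ and $\pz\mathcal I=1-\e^2\pZ^2(\pz^0)^{-2}$. Therefore
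\[
\pt\mathsf D-\pz\mathsf B=\e^2\pZ^2(\pz^0)^{-2}\pt\mathsf D,\qquad
\pt\mathsf B-\pz\mathsf E=\chi^{-1}\mathcal Ir-\e^2\pZ^2(\pz^0)^{-2}\pz\mathsf E .
\]
Both are $O_1(\e\rho)$, because $\mathsf D,\mathsf E\in\cS^3$.

Finally, $\mu\pt^2p^0=-\mu\w^2p^0+O_2(\e+\mu\lambda)$. Thus, modulo $O_2(\rho)$,
\[
\mathsf P=p^0,\qquad \pt\mathsf P=\pt^0p^0,\qquad \mathsf E=\tilde U_++\tilde U_-,\qquad
\mathsf D=\frac{\tilde U_++\tilde U_-}{\w^2},\qquad \mathsf B=\frac{\tilde U_--\tilde U_+}{\w}.
\]
This is the second assertion. \qed

\subsection{Proof of Proposition \ref{prop:linear}: the corrected energy}

By density we may take $u$ smooth, with values in $H^\infty$. Integrals are over $z\in\mathbb R$. Define
\[
e(u)=\tfrac12\bigl(\chi E^2+\chi B^2+(1+\e b)P^2+Q^2\bigr)\asymp|u|^2 .
\]
If a source $f$ is added to the right side of the oscillator equation in \eqref{eq:lin}, then
\begin{equation}\label{eq:local}
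\pt e(u)=\chi\pz(EB)+\tfrac\e2b_tP^2+fP_t .
\end{equation}
Taking $f=0$ gives $\frac d{dt}\int e(u)\le C\e\|u\|_2^2$. The derivative $u_z$ has source $f=-\e b_zP$, so
\begin{equation}\label{eq:uz}
\frac d{dt}\int e(u_z)=\frac\e2\int b_tP_z^2-\e\int b_zPP_{zt}.
\end{equation}
Since $P_{zt}=\w_0Q_z$, a direct estimate of the last term loses a factor $\w_0$. We show that this term is a time derivative up to acceptable errors.

Call a quantity {\it negligible} if it equals $\frac{d}{dt}\Phi+\Psi$ with
\[
|\Phi|\le C\bigl(\|u\|_2\|u\|_{H^1}+\e\|u\|_{H^1}^2\bigr),\qquad |\Psi|\le C\e\|u\|_{H^1}^2 .
\]
Write $\simeq$ for equality up to negligible quantities. It suffices to prove
\begin{equation}\label{eq:goal}
\e\int b_zPP_{zt}\simeq0 .
\end{equation}
Indeed, the right side of \eqref{eq:uz} is then of the form $\frac d{dt}\Phi+\Psi$. For large $C_1$ and small $\e$, the energy
\[
\mathcal E=\int e(u_z)-\Phi+C_1\int e(u)
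\]
satisfies $\mathcal E\asymp\|u\|_{H^1}^2$ and $\frac d{dt}\mathcal E\le C\e\mathcal E$. Gronwall's inequality then gives the proposition.

The equations give $|u_t|\le C(\w_0|u|+|u_z|)$ and $|P_{tt}|\le C\w_0^2|u|$. Since $\e\w_0^2\le\Lambda$,
\begin{equation}\label{eq:ut}
\e\|u_t\|_2^2+\e\int|PP_{tt}|\le C\bigl(\|u\|_2^2+\e\|u_z\|_2^2\bigr).
\end{equation}

\medskip\noindent{\it Step 1: terms containing $D$.}
Let $\psi(t,z)$ and its first derivatives be bounded. Let $S$ be a fixed linear combination of $E$ and $P$. Using $D_t=B_z$, we find
\begin{align*}
\e\int\psi SD_{zt}&=-\e\int(\psi S)_zB_z\simeq0,\\
\e\int\psi DS_{zt}&=\frac d{dt}\,\e\int\psi DS_z-\e\int(\psi_tD+\psi B_z)S_z\simeq0 .
\end{align*}
So in $\e\int\psi PP_{zt}$ we may subtract any fixed multiple of $D$ from $P$. We use the two choices $P-D=-E$ and
\[
W=P-\frac{\chi}{n^2}D=\frac{D}{n^2}-E .
\]
This gives
\begin{equation}\label{eq:split}
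\e\int b_zPP_{zt}\simeq\e\int\bar b_zEE_{zt}+\e\int\zeta_{zt}WW_{zt}.
\end{equation}

\medskip\noindent{\it Step 2: the slowly varying part.}
Integrating by parts in $t$, and using $E_z=B_t$, we have
\[
\e\int\bar b_zEE_{zt}\simeq-\e\int\bar b_zE_tB_t=\e\int\bar b\,\pz(E_tB_t).
\]
Up to a constant factor, $E_tB_t$ is the energy flux of $u_t$. Apply \eqref{eq:local} to $u_t$, whose source is $f=-\e b_tP$:
\[
\chi\e\int\bar b\,\pz(E_tB_t)=\frac d{dt}\,\e\int\bar b\,e(u_t)-\e\int\bar b_t\,e(u_t)
+\e^2\int\bar b\,b_t\bigl(PP_{tt}-\tfrac12P_t^2\bigr).
\]
All three terms are negligible, by \eqref{eq:ut} and $|\bar b_t|\le C\e$.

\medskip\noindent{\it Step 3: the oscillating part.}
Let $J=W_tW_z-WW_{zt}$, so that $WW_{zt}=\frac14(W^2)_{zt}-\frac12J$. The term $\e\int\zeta_{zt}(W^2)_{zt}$ is negligible after an integration by parts in $t$. Also
\[
\e\int\zeta_{zt}J=\frac d{dt}\,\e\int\zeta_zJ-\e\int\zeta_zJ_t,\qquad J_t=W_{tt}W_z-WW_{ztt}.
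\]
Put $W^*=2\zeta_zW_z+\zeta_{zz}W$. Integration by parts in $z$ gives
\[
\int\zeta_zJ=\int W_tW^*,\qquad \int\zeta_zJ_t=\int W_{tt}W^* .
\]
Since $\e\w_0\le C$, the quantity $\e\int W_tW^*$ obeys the bound required of $\Phi$. It remains to treat $\e\int W_{tt}W^*$.

From $\chi E-P=-n^2W$ and $D_{tt}=E_{zz}$ we obtain
\[
W_{tt}=-n^2\w_0^2W-\e\w_0^2\,bP-\frac{\chi}{n^2}E_{zz}.
\]
The first term contributes nothing, because $WW^*=(\zeta_zW^2)_z$. The second contributes at most $C\e\|u\|_{H^1}^2$, because $\e\w_0^2\le\Lambda$. In the third, $\e\int\zeta_{zz}WE_{zz}$ is negligible after an integration by parts in $z$. For the remaining term $\e\int\zeta_zW_zE_{zz}$ we use
\[
W_zE_{zz}=\frac1{n^2}D_zD_{tt}-E_zE_{zz}
=\frac1{n^2}(D_zB_z)_t-\frac12\Bigl(\frac{B_z^2}{n^2}+E_z^2\Bigr)_z .
\]
Moving the outer derivatives onto $\zeta_z$ shows that this term is negligible too. Both terms in \eqref{eq:split} are thus negligible, which proves \eqref{eq:goal}. \qed

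\subsection{Proof of Proposition \ref{prop:err}: estimates on the error $R$}

The linearization of AMLE at $u_\app$ is \eqref{eq:lin} with $b=-2\nu\cos2z+\e^{-1}g'(P_\app)$. We first check that Proposition \ref{prop:linear} applies. Note that $\e\le8\rho$ is small.

The function $b$ is the value at $(\e t,\e z,\theta_+,\theta_-)$ of the profile
\[
\mathsf b=-2\nu\cos(\theta_+-\theta_-)+\e^{-1}g'(\sqrt\e\,\mathsf P).
\]
The profiles $\mathsf P$, $\pT\mathsf P$ and $\pZ\mathsf P$ lie in $\cS^2$. Hence $\mathsf b$, $\pT\mathsf b$ and $\pZ\mathsf b$ are bounded, and they remain so after any number of applications of $\e\pT$, $\e\pZ$ and $\partial_{\theta_\pm}$. Let $\mathsf b^0$ be the sum of the modes of $\mathsf b$ with $j+l=0$, and let $\mathsf b^1=(\pt^0)^{-1}(\mathsf b-\mathsf b^0)$. Take $\zeta$ and $\bar b$ to be the values of $\mathsf b^1$ and $\mathsf b^0-\e\pT\mathsf b^1$. Then $b=\bar b+\zeta_t$ and $|\bar b_t|\le C\e$, as required. We also have $\|\delta b\|_{W^{1,\infty}}\le C\e$.

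Write \eqref{eq:lin} as $u_t=\mathcal M(t)u$, and let $\hat e_4=(0,0,0,1)$. The error and its difference over one wavelength solve
\begin{align}
\pt R&=\mathcal MR-\w_0\cN\hat e_4-\Res,\label{eq:R}\\
\pt\delta R&=\mathcal M\,\delta R-\w_0\bigl(\e\,\delta b\,R_P^\sharp+\delta\cN\bigr)\hat e_4-\delta\Res,\label{eq:dR}
\end{align}
where
\[
\cN=R_P^2\,k,\qquad k=\int_0^1(1-s)g''(P_\app+sR_P)\,ds .
\]

Put $x(t)=\|R\|_{H^1}$ and $y(t)=\|\delta R\|_{H^1}$. We also use the uniformly local norm
\[
\|f\|_\ul=\sup_{j\in\mathbb Z}\|f\|_{H^1(2\pi j,\,2\pi j+2\pi)} .
\]
It controls $\|f\|_\infty$ and satisfies $\|fh\|_{H^1}\le C\|f\|_\ul\|h\|_{H^1}$. Let $a_j$ be the $H^1$ norm of $R$ on the $j$-th interval. Then $|a_{j+1}-a_j|$ is at most the $H^1$ norm of $\delta R$ on that interval. Since $\sup_ja_j^2\le\sum_j|a_{j+1}^2-a_j^2|$, the Cauchy-Schwarz inequality gives the discrete Agmon inequality
\begin{equation}\label{eq:agmon}
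\|R\|_\ul^2\le2xy .
\end{equation}

At $t=0$ we have $R=r_0+\cW[U-\tilde U]+(\cW[\tilde U]-u_\app)$. Propositions \ref{prop:global} and \ref{prop:res}, with \eqref{eq:br1} and \eqref{eq:br2}, give
\[
x(0)\le C\rho,\qquad y(0)\le Cy_0,\qquad \|\Res\|_{H^1}\le C\e\rho,\qquad \|\delta\Res\|_{H^1}\le C\e^2\rho .
\]

Suppose that on an interval $[0,t_1]\subset[0,T_0/\e]$ the solution exists and
\begin{equation}\label{eq:boot}
\|R\|_\ul\le\sqrt\e/\w_0 .
\end{equation}
Since $g''(0)=0$ and $\|P_\app\|_\ul\le C\sqrt\e$, we have $\|k\|_\ul\le C\sqrt\e$. Hence $\w_0\|\cN\|_{H^1}\le C\e x$. By the mean value theorem,
\[
\delta\cN=(R_P+R_P^\sharp)\,k^\sharp\,\delta R_P+R_P^2\bigl(k_1\,\delta P_\app+k_2\,\delta R_P\bigr),
\qquad \|k_1\|_\ul+\|k_2\|_\ul\le C .
\]
By \eqref{eq:br2}, $\|\delta P_\app\|_\ul\le C\e^{3/2}$. So $\w_0\|\delta\cN\|_{H^1}\le C\e(y+\e x)$.

Apply Duhamel's formula and Proposition \ref{prop:linear} to \eqref{eq:R} and \eqref{eq:dR}:
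\begin{align*}
x(t)&\le C\rho+C\e\int_0^t(x+\rho)\,ds,\\
y(t)&\le Cy_0+C\e\int_0^t(y+\e\w_0x+\e\rho)\,ds .
\end{align*}
Gronwall's inequality gives first $x\le C\rho$ and then $y\le Cy_0$. By \eqref{eq:agmon},
\[
\|R\|_\ul^2\le C\rho y_0=\frac{C\eta y_0}{\w_0^2}\le\frac{Cc_0\,\e}{\w_0^2}.
\]
Choose $c_0$ so that $Cc_0\le1/4$. This improves \eqref{eq:boot} by a factor two. At $t=0$ the improved bound holds without assuming \eqref{eq:boot}. By continuity and the $H^1$ continuation criterion, the solution and all the bounds extend to $[0,T_0/\e]$. \qed

\section{Optimality of the error estimate; proof of Theorem \ref{thm:lower}}\label{sec:lower}

We test the equation for $P$ against each of the two third harmonics. No stability estimate is needed, so the argument covers all $\w_0$.

In this section define $p^0$ and $G$ by \eqref{eq:p0} and \eqref{eq:G} using $U^0$. Then $P_\CM=[p^0]$ and
\[
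G_{3,0}=\phi\gamma^3E_+^3,\qquad G_{2,1}=3\phi\gamma^3E_+^2E_- .
\]
By Proposition \ref{prop:global} and \eqref{eq:cme}, the envelopes $E_\pm$ are bounded in $W^{2,\infty}([0,T_0]\times\mathbb R)$, uniformly in $\w_0$. Choose $Z_0$ with $|A_+A_-|(Z_0)\ge1/K$, so that $|A_\pm(Z_0)|\ge c$. Let $\varphi\ge0$ be a smooth bump of integral one, with compact support in $(0,T_0)\times(Z_0-1,Z_0+1)$. If the support lies within a sufficiently small fixed distance of $(0,Z_0)$, then
\begin{equation}\label{eq:nonzero}
\Bigl|\iint G_{j,l}\,\varphi\,dZ\,dT\Bigr|\ge c\qquad\text{for }(j,l)=(3,0)\text{ and }(2,1).
\end{equation}

Assume first that $|P|\le K_1\sqrt\e$, and put
\[
d=\sup_{0\le t\le T_0/\e}\|P-P_\CM\|_{L^2(|\e z-Z_0|\le1)} .
\]
By Hypothesis \ref{hyp}, we have pointwise
\begin{equation}\label{eq:pointwise}
2\e\nu\cos(2z)P-g(P)=\e[G]+\order\bigl(\e|P-P_\CM|+\e^{5/2}\bigr).
\end{equation}
For either choice of $(j,l)$, let $\psi=\e^{3/2}\varphi(\e t,\e z)e^{-i(j\theta_++l\theta_-)}$. Equation \eqref{eq:scalar} holds in distributions, so
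\begin{equation}\label{eq:weak}
\iint P\,\cL\psi\,dz\,dt=\iint\bigl(2\e\nu\cos(2z)P-g(P)\bigr)\Box\psi\,dz\,dt .
\end{equation}
The functions $\cL\psi$ and $\Box\psi$ have the same form as $\psi$. Their amplitudes are $L_{j,l}\varphi+\order(\e)$ and $\Box_{j,l}\varphi+\order(\e)$, with remainders measured in $C^2$.

We use two facts. First, the Cauchy-Schwarz inequality gives
\[
\e^{3/2}\iint_{\operatorname{supp}\psi}|P-P_\CM|\,dz\,dt\le Cd .
\]
Second, let $f$ be a trigonometric polynomial in the phases, with coefficients bounded in $W^{2,\infty}$. Each nonzero integer combination of $\theta_+$ and $\theta_-$ has a $(t,z)$ gradient of length at least $c$. Two integrations by parts therefore give
\[
\iint[f]\,\psi\,dz\,dt=\iint f_{j,l}\,\varphi\,dZ\,dT+\order(\e^2).
\]

Since $p^0_{j,l}=0$, the left side of \eqref{eq:weak} is at most $C(|L_{j,l}|+\e)d+C\e^2$ in modulus. By \eqref{eq:pointwise}, the right side equals $\e\Box_{j,l}\iint G_{j,l}\varphi+\order(\e d+\e^2)$. With \eqref{eq:nonzero} we conclude that
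\begin{equation}\label{eq:key}
c\,\e\,|\Box_{j,l}|\le C\bigl(|L_{j,l}|+\e\bigr)d+C\e^2 .
\end{equation}

Take $(j,l)=(3,0)$. Then $\Box_{3,0}=9(1-\w^2)\ge c$ and $|L_{3,0}|\le C\mu$. For small $\e$, \eqref{eq:key} gives
\[
d\ge \frac{c\,\e}{\mu+\e}\ge c\min(\lambda,1).
\]

Next take $(j,l)=(2,1)$, for which $L_{2,1}=-8\Delta$ and $\Box_{2,1}=1-9\w^2$. By \eqref{eq:L},
\[
(1-9\w^2)(1-9\mu\w^2)=9\chi\w^2-8\Delta .
\]
If $|\Delta|\le\chi\w^2$, this identity and $|1-9\mu\w^2|\le8$ give $|\Box_{2,1}|\ge\chi\w^2/8\ge c$. Then \eqref{eq:key} gives $d\ge c\min(\rho,1)$. If $|\Delta|>\chi\w^2$, then $\rho\le C\e\le C\lambda$, and the same bound follows from the first harmonic tested. Since $\eta\asymp\lambda+\rho$, in all cases
\[
d\ge c\min(\eta,1).
\]
This proves \eqref{eq:low2}.

To prove \eqref{eq:lowinf}, fix $K_1\ge1+\sup|p^0|$ independently of the parameters. If $\sup|P-P_\CM|>\sqrt\e$, there is nothing to prove. Otherwise $|P|\le K_1\sqrt\e$, and \eqref{eq:lowinf} follows from $d\le(2/\e)^{1/2}\sup|P-P_\CM|$. \qed

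\section{Summary and Discussion}\label{sec:summary}

We have determined how much material dispersion is needed for NLCME to describe a Bragg resonant pulse on the time scale $\e^{-1}$. The deciding quantity is $\eta=\e\w_0^2/|\Delta|$. When it is small it is the exact order of the relative error, and otherwise the approximation fails. CmKdV restores an $H^1$ error of order $\e$ away from resonance, up to and including $\w_0\sim\e^{-1/2}$. We worked with odd, spatially uniform nonlinearities, and did not treat the more general higher order terms allowed in \cite{GWH}.

Several questions remain open.

\medskip\noindent{\bf(1)}
When $\e\w_0^2\to\infty$ we have proved only that NLCME fails. In this limit CmKdV becomes a small dispersion problem for the system of \cite{SW}. One expects rapid oscillations in place of carrier shocks, but our bounds depend on $\Lambda$ and do not reach this regime.

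\medskip\noindent{\bf(2)}
When $|\Delta|\le C\e$, two waves on the upper branch must be retained at leading order. We have not justified the corresponding enlarged system.

\medskip\noindent{\bf(3)}
Gap solitons of NLCME generate a third harmonic of relative size $\lambda$ under CmKdV. It would be useful to know whether CmKdV has localized states of its own, and how long nearby pulses survive beyond the time scale $\e^{-1}$.

\appendix
\section{The Dispersion Relation and Parameter Values}

\subsection{Proof of \eqref{eq:sizes} and \eqref{eq:res}}

Expanding \eqref{eq:L} gives
\begin{equation}\label{eq:Lexp}
L(\xi,\tau)=(\xi^2-n^2\tau^2)+\mu(\tau^4-\xi^2\tau^2).
\end{equation}
Solving for the smaller root, we find $\Omega(\xi)=\xi V(\mu\xi^2)$, where
\[
V(s)^{-2}=\tfrac12\Bigl(n^2+s+\sqrt{(n^2+s-2)^2+4\chi}\Bigr).
\]
The function $V$ is smooth and positive on $[0,\infty)$, with $V(0)=1/n$ and $V'<0$. Since $\mu\le\w_*^{-2}$, it follows that
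\[
c\le\w=V(\mu)\le1/n,\qquad n\w=1+\order(\mu),\qquad \beta=\tfrac18\bigl(V(\mu)-V(9\mu)\bigr)\asymp\mu .
\]
The relation $(1-\w^2)(1-\mu\w^2)=\chi\w^2$ gives $\chi\w^2\le1-\mu\w^2\le1$. In particular $\mu\w^4<1$, so $|\Delta|\le8$. This yields $\e\le8\rho$ and $\lambda+\rho\le C\eta$. Conversely, if $\w_0^2\ge18$ then $\Delta\ge1/2$ and $\eta\le C\lambda$. Otherwise $\eta\le18\rho$. This proves \eqref{eq:sizes}.

As a quadratic in $\tau^2$, $L(1,\tau)$ has roots with product $\w_0^2$ and sum $n^2\w_0^2+1$. The condition $\Delta=0$ says that these roots are $\w_0/3$ and $3\w_0$. This is equivalent to $3n^2\w_0^2-10\w_0+3=0$, which is \eqref{eq:res}.

\subsection{Proof of Lemma \ref{lem:symbols}}

The equation $L(1,\w)=0$ reads $(n^2+\mu)\w^2=1+\mu\w^4$. Hence
\[
L_\tau(1,\w)=-\frac{2(1-\mu\w^4)}{\w},\qquad L_\xi(1,\w)=2(1-\mu\w^2),
\]
which gives (a). The same relation gives $L(1,3\w)=72\mu\w^4-8$ and $L(3,\w)=8(1-\mu\w^2)$.

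The two brackets in \eqref{eq:Lexp} are homogeneous of degrees two and four. Therefore
\[
L(m,m\w)=\mu(m^4-m^2)(\w^4-\w^2),\qquad
|\nabla L(m,m\w)-m\nabla L(1,\w)|\le C\mu|m^3-m| .
\]
The last bound in (b) follows from \eqref{eq:Lexp}, from $n\w=1+\order(\mu)$, and from $(j-l)^2-(j+l)^2=-4jl$.

By \eqref{eq:division},
\[
M_m(0)=\int_0^1L_\tau(m,m\w-s\beta_m)\,ds .
\]
Since $L_\tau$ is a cubic polynomial and $|\beta_m|\le C\mu|m^3-m|$, part (c) follows. This formula also shows that $q_{-m}=-q_m$.

We have $\ell_{\pm1}=L(1,\w)=0$. By the definition of $\beta$, also $\ell_{\pm3}=L(3,\Omega(3))=0$. Setting $Y=0$ in \eqref{eq:division} gives
\[
\ell_m=-(m^4-m^2)k_0-\beta_mq_m,\qquad k_0=\mu\w^2(1-\w^2)+\beta L_\tau(1,\w).
\]
The case $m=3$ shows that $k_0=-\beta q_3/3=\order(\mu^2)$. This proves (d). \qed

\subsection{Parameter values of physical experiments}

Appendix A of \cite{GWH} estimates $\e\approx10^{-4}$, $\w_0\approx8.6$ and $n\approx1.2$ for experiments in silica gratings. These values give $\Delta\approx0.94$ and $\eta\approx8\times10^{-3}$. The parameter which governs the error is thus small, but about eighty times larger than $\e$. This compares scales only, since we have not evaluated the constants in the theorems.

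The simulations in \S7 of \cite{GWH} use $n=1.19$. For this index the resonances \eqref{eq:res} lie near $\w_0=0.35$ and $\w_0=2.0$. The values $\w_0=1$ and $\w_0=4$ used there avoid them.

\end{document}
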